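\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A short convergence proof for the uniform approximation of the
Cox-Ingersoll-Ross process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milstein and Schoenmakers approximate the square root of the
Cox-Ingersoll-Ross (CIR) process by solving an ordinary differential equation
between the successive times at which the Wiener process moves by $\pm r$.
They prove convergence on every positive trajectory, with an error constant
depending on the minimum of the trajectory. We derive their theorem in a few
lines from one observation: since the drift is decreasing, the error cannot
leave the interval $[-\sigma r/2,\sigma r/2]$, where $\sigma$ is the
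volatility parameter. This bound depends neither on the trajectory nor on the
time horizon. If the scheme is truncated at zero, the same argument also
covers trajectories that reach zero.
\end{abstract}

\section{Introduction}

Let $w$ be a scalar Wiener process and let $k,\lambda,\sigma>0$. We consider
the Cox-Ingersoll-Ross process \cite{CIR}, that is, the unique nonnegative
strong solution (see \cite{IW}) of
\begin{equation}
dV(t)=k(\lambda-V(t))\,dt+\sigma\sqrt{V(t)}\,dw(t),\qquad V(t_{0})=V_{0}>0,
\label{cir}
\end{equation}
on an interval $[t_{0},t_{0}+T]$. Throughout we assume that
\[
\alpha:=\frac{4k\lambda-\sigma^{2}}{8}\geq0 .
\]
Almost all trajectories are positive if $2k\lambda\geq\sigma^{2}$. Otherwise
zero is reached with positive probability.

Many numerical methods for (\ref{cir}) work with $\sqrt{V}$, which satisfies
an equation with additive noise and decreasing drift. For the mean error of
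drift-implicit methods see \cite{Alf,DNS}, and for a splitting method see
\cite{KL}. Milstein and Schoenmakers \cite{MS} instead control the error along
each trajectory. Their grid consists of the successive times at which $w$ has
moved by a prescribed amount $r$. Other uniform approximations were later
constructed in \cite{MS2}, by exact simulation at random times, and, for
Bessel processes, in \cite{DH}.

The main result of \cite{MS} is the convergence theorem in its Section~5 (we
use the numbering of the arXiv version). It states that for every positive
trajectory there are $\eta>0$ and $r_{0}=r_{0}(\eta)>0$ such that, for
$r<r_{0}$, the approximation $\overline{V}$ satisfies at all grid points
\begin{equation}
\sqrt{\overline{V}(t_{n})}\geq\eta\geq\sigma r,\qquad
\Bigl|\sqrt{V(t_{n})}-\sqrt{\overline{V}(t_{n})}\Bigr|\leq
r\Bigl(D_{1}+\frac{D_{2}}{\eta^{2}}\Bigr)T, \label{ms}
\end{equation}
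where
\begin{equation}
D_{1}=\frac{\sigma k}{2},\qquad D_{2}=\frac{4\alpha\sigma}{3}\,e^{kT/2}.
\label{D}
\end{equation}
The proof in \cite{MS} encloses the solution of the Doss-Sussmann equation
between two explicit functions and estimates their difference. The resulting
local errors are transported along auxiliary solutions by a contraction lemma
and summed. Finally, the sum is used to keep the scheme away from the
singularity at zero, on which the local estimates depend.

In this paper we show that none of these steps is needed, because the errors
do not accumulate. Whenever the error in $\sqrt{V}$ exceeds $\sigma r/2$ in
modulus, its derivative has the opposite sign. So it never exceeds
$\sigma r/2$, and (\ref{ms}) follows by one integration. We obtain (\ref{ms})
for the same scheme and the same $\eta$, with an $r_{0}$ at least as large and
with $\alpha\sigma/2$ in place of $D_{2}$. The proof uses It\^{o}'s formula
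and elementary calculus.

Sign arguments of this kind are not new. The closest one we know is due to
Marie \cite[Proposition~2.3]{Marie}, who uses a last crossing time to show
that, for a class of decreasing singular drifts, the solution is a Lipschitz
function of a H\"{o}lder continuous driving path in the supremum norm.
Lemma~\ref{step} below is a variant of that argument in which one of the two
driving paths is a step function. Monotonicity of the drift is also exploited
in \cite{Alf,DNS}, and in \cite{MS} for two solutions driven by the same path.
Our contribution is to apply it directly to the difference between the exact
solution and the scheme of \cite{MS}.

Section~2 describes the scheme. Sections~3 and~4 contain the one-step estimate
and the convergence theorem. Section~5, which is not needed for that theorem,
treats trajectories that reach zero.

\section{The square root transformation and the scheme}

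\textbf{2.1} Put $U=\sqrt{V}$ and
\[
b(u)=\frac{\alpha}{u}-\frac{k}{2}u,\qquad u>0 .
\]
Since $\alpha\geq0$, the function $b$ is strictly decreasing. By It\^{o}'s
formula, almost surely and up to the first zero of $V$,
\begin{equation}
U(t)=U(t_{0})+\int_{t_{0}}^{t}b(U(s))\,ds+\frac{\sigma}{2}(w(t)-w(t_{0})).
\label{U}
\end{equation}
We discard the exceptional null set, which does not depend on $r$, and argue
with a fixed trajectory.

\medskip

\noindent\textbf{2.2} The scheme of \cite{MS} is as follows. Given $r>0$, let
$t_{n+1}$ be the first time after $t_{n}$ at which $|w(t)-w(t_{n})|=r$, or
$t_{0}+T$ if that comes earlier. As $w$ is uniformly continuous on
$[t_{0},t_{0}+T]$, we have $t_{\nu+1}=t_{0}+T$ for a finite $\nu$. With
\[
\varepsilon:=\frac{\sigma r}{2},\qquad
\varphi_{n}(t):=\frac{\sigma}{2}(w(t)-w(t_{n})),
\]
the choice of the grid gives
\begin{equation}
|\varphi_{n}(t)|\leq\varepsilon,\qquad t_{n}\leq t\leq t_{n+1}. \label{phi}
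\end{equation}
Start from $y_{0}=U(t_{0})$. If $y_{n}>0$, the problem $y^{\prime}=b(y)$,
$y(t_{n})=y_{n}$, has the positive solution
\begin{equation}
y^{n}(t)=\Bigl[y_{n}^{2}e^{-k(t-t_{n})}+\frac{2\alpha}{k}
\bigl(1-e^{-k(t-t_{n})}\bigr)\Bigr]^{1/2}, \label{flow}
\end{equation}
and one sets
\begin{equation}
\overline{U}(t)=y^{n}(t)+\varphi_{n}(t),\quad t_{n}\leq t\leq t_{n+1},\qquad
y_{n+1}=\overline{U}(t_{n+1}). \label{scheme}
\end{equation}
The approximation of $V$ is $\overline{V}=\overline{U}^{2}$. That all $y_{n}$
are positive, so that the recursion can be continued, is part of what has to
be proved. The simulation of the grid and of the increments of $w$ is
explained in \cite[Section~4.1]{MS} and plays no role below.

\section{One-step approximation}

Consider a step $[t_{n},t_{n+1}]$ with $y_{n}>0$, for a trajectory that is
positive up to $t_{n+1}$. In the error $R:=U-\overline{U}$ the Wiener
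increments cancel. Thus, by (\ref{U}) and (\ref{scheme}), $R$ is continuously
differentiable on the step, and
\begin{equation}
R^{\prime}=b(U)-b(y^{n}),\qquad U-y^{n}=R+\varphi_{n}. \label{R}
\end{equation}

\begin{lemma}
\label{step} If $|R(t_{n})|\leq\varepsilon$, then $|R(t)|\leq\varepsilon$ for
$t_{n}\leq t\leq t_{n+1}$.
\end{lemma}

\begin{proof}
Suppose that $R(t)>\varepsilon$, and let $s\in[t_{n},t)$ be the last time
before $t$ with $R(s)\leq\varepsilon$. On $(s,t]$ we have
$U-y^{n}=R+\varphi_{n}>0$ by (\ref{phi}), and hence $R^{\prime}<0$ because $b$
is decreasing. So $R(t)<R(s)\leq\varepsilon$, a contradiction. The case
$R(t)<-\varepsilon$ is symmetric.
\end{proof}

\section{Convergence theorem}

\begin{theorem}
\label{main} Let $4k\lambda\geq\sigma^{2}$, let the trajectory $V$ be positive
on $[t_{0},t_{0}+T]$, and put
\[
\eta:=\frac{1}{2}\min_{t_{0}\leq t\leq t_{0}+T}\sqrt{V(t)},\qquad
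r_{0}:=\frac{\eta}{\sigma}.
\]
Then for $0<r\leq r_{0}$ the scheme (\ref{scheme}) is well defined, and for
all $t\in[t_{0},t_{0}+T]$ we have
$\sqrt{\overline{V}(t)}=\overline{U}(t)\geq\eta\geq\sigma r$ and
\begin{equation}
\Bigl|\sqrt{V(t)}-\sqrt{\overline{V}(t)}\Bigr|\leq\min\Bigl\{\frac{\sigma r}{2},\;
r\Bigl(\frac{\sigma k}{2}+\frac{\alpha\sigma}{2\eta^{2}}\Bigr)(t-t_{0})\Bigr\}.
\label{bound}
\end{equation}
In particular, (\ref{ms}) holds, and $\overline{V}\rightarrow V$ uniformly on
$[t_{0},t_{0}+T]$ as $r\downarrow0$.
\end{theorem}

\begin{proof}
We have $U\geq2\eta$ and $2\varepsilon=\sigma r\leq\eta$. Suppose that
$y_{n}>0$ and $|R(t_{n})|\leq\varepsilon$, which is true for $n=0$. By
Lemma~\ref{step}, on $[t_{n},t_{n+1}]$,
\[
|R|\leq\varepsilon,\qquad\text{hence}\qquad
\overline{U}\geq2\eta-\varepsilon\geq\eta .
\]
In particular $y_{n+1}>0$ and $|R(t_{n+1})|\leq\varepsilon$, so by induction
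these bounds hold on every step. Now (\ref{phi}) and (\ref{R}) give
$|U-y^{n}|\leq\sigma r\leq\eta$. Therefore $y^{n}\geq\eta$ and
\[
|R^{\prime}|=\Bigl(\frac{k}{2}+\frac{\alpha}{Uy^{n}}\Bigr)|U-y^{n}|
\leq\Bigl(\frac{k}{2}+\frac{\alpha}{2\eta^{2}}\Bigr)\sigma r .
\]
Since $R$ is continuous and $R(t_{0})=0$, integration completes the proof of
(\ref{bound}). This implies (\ref{ms}) because $\alpha\sigma/2\leq D_{2}$, and
uniform convergence because $U$ is bounded.
\end{proof}

\medskip

The following two remarks complete the comparison with \cite{MS}.

\begin{remark}
\upshape The last increment $\varphi_{\nu}(t_{0}+T)$ is more expensive to
simulate than the others, and the algorithm in \cite[Section~5.1]{MS} replaces
it by zero, allowing an additional error $\sigma r$. The terminal value is then
$y^{\nu}(t_{0}+T)$. By the proof above it is still at least $\eta$, and by
(\ref{phi}) the additional error is at most $\sigma r/2$. More generally,
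$y^{n}(t)$, which requires no knowledge of $w$ inside the step, is within
$\sigma r$ of $\sqrt{V(t)}$ on all of $[t_{n},t_{n+1}]$.
\end{remark}

\begin{remark}
\upshape In \cite{MS}, (\ref{ms}) is deduced from the intermediate estimate
\begin{equation}
|R(t)|\leq r\sum_{m=0}^{n}\Bigl(D_{1}+\frac{D_{2}}{y_{m}^{2}}\Bigr)
(t_{m+1}-t_{m}),\qquad t_{n}\leq t\leq t_{n+1}. \label{post}
\end{equation}
We did not need it, but it too holds under the assumptions of
Theorem~\ref{main}. If $k(t_{n+1}-t_{0})\geq1$, its right-hand side is at
least $rD_{1}/k=\varepsilon$ and there is nothing to prove. Otherwise, on a
step $m\leq n$, write (\ref{R}) as $R^{\prime}=-q(R+\varphi_{m})$ with
$q=k/2+\alpha/(Uy^{m})>0$. Then $|R|^{\prime}\leq q\varepsilon$ almost
everywhere. Moreover $y^{m}\leq U+\eta\leq3U/2$, and
$(y^{m})^{2}\geq y_{m}^{2}e^{-\min(1,kT)}\geq y_{m}^{2}e^{-(1+kT)/2}$ by
(\ref{flow}). As $3\sqrt{e}/4<4/3$, we get
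$q\varepsilon\leq r(D_{1}+D_{2}/y_{m}^{2})$, and (\ref{post}) follows by
integration.
\end{remark}

\section{Simulation of trajectories that reach zero}

For $\alpha>0$, trajectories close to zero are treated in
\cite[Section~6]{MS} by a second algorithm. It simulates the exit time from a
narrow band and has accuracy of order $r^{1/3}$ for the band width recommended
there. The argument of Lemma~\ref{step} shows that it is enough to replace the
update in (\ref{scheme}) by
\begin{equation}
y_{n+1}=\max\{0,\;y^{n}(t_{n+1})+\varphi_{n}(t_{n+1})\}, \label{trunc}
\end{equation}
and to use (\ref{flow}) also when $y_{n}=0$. In the situation of
Theorem~\ref{main} this changes nothing. If $\alpha=0$ we put $b(0)=0$.

We need (\ref{U}) beyond the first zero of $V$. The following form of it is
classical for Bessel processes (cf.\ \cite[Chapter~XI]{RY}). We include the
standard proof by regularization.

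\begin{lemma}
\label{zero} Let $\alpha\geq0$. Almost surely, $U(t)>0$ for almost every $t$,
the function $b(U)$ is integrable on $[t_{0},t_{0}+T]$, and
\[
U(t)=U(t_{0})+\int_{t_{0}}^{t}b(U(s))\,ds+\frac{\sigma}{2}(w(t)-w(t_{0}))+L(t),
\]
where $L$ is continuous, nondecreasing, and constant on every interval on
which $U>0$.
\end{lemma}

\begin{proof}
For $\delta>0$, It\^{o}'s formula for $U_{\delta}=\sqrt{V+\delta}$ gives
\[
U_{\delta}(t)-U_{\delta}(t_{0})+\frac{k}{2}\int_{t_{0}}^{t}\frac{V}{U_{\delta}}\,ds
-\frac{\sigma}{2}\int_{t_{0}}^{t}\frac{U}{U_{\delta}}\,dw
=\int_{t_{0}}^{t}\frac{\alpha}{U_{\delta}}\,ds+L_{\delta}(t),
\]
where $L_{\delta}(t)=\int_{t_{0}}^{t}\sigma^{2}\delta/(8U_{\delta}^{3})\,ds$.
As $\delta\downarrow0$, both $U_{\delta}$ and $V/U_{\delta}$ tend uniformly to
$U$, and $U/U_{\delta}$ tends boundedly to $1_{\{U>0\}}$. By Doob's
inequality, along some sequence $\delta\downarrow0$ the left-hand side
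converges uniformly, almost surely. Hence the two nonnegative terms on the
right stay bounded along this sequence.

On $\{U=0\}$ the integrand of $L_{\delta}$ equals
$\sigma^{2}/(8\sqrt{\delta})$, so this set has Lebesgue measure zero.
Consequently the stochastic integral tends to $w(t)-w(t_{0})$. By monotone
convergence, $\alpha/U$ is integrable and $\alpha/U_{\delta}\rightarrow\alpha/U$
in $L^{1}$. So $L_{\delta}$ converges uniformly to a continuous nondecreasing
function $L$, and the stated identity holds. On a compact interval where $U>0$
the integrand of $L_{\delta}$ tends uniformly to zero, so $L$ is constant
there.
\end{proof}

\begin{theorem}
Let $4k\lambda\geq\sigma^{2}$. Almost surely, for every $r>0$ the scheme
(\ref{flow}), (\ref{trunc}) satisfies
\[
\bigl|\sqrt{V(t_{n})}-y_{n}\bigr|\leq\frac{\sigma r}{2},\qquad
0\leq n\leq\nu+1,
\]
and
\[
\bigl|\sqrt{V(t)}-y^{n}(t)\bigr|\leq\sigma r,\qquad t_{n}\leq t\leq t_{n+1},
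\quad0\leq n\leq\nu .
\]
\end{theorem}

\begin{proof}
Suppose that $|U(t_{n})-y_{n}|\leq\varepsilon$, which is true for $n=0$, and
put $R=U-y^{n}-\varphi_{n}$ on $[t_{n},t_{n+1}]$. The identity
$y^{n}(t)=y_{n}+\int_{t_{n}}^{t}b(y^{n})\,ds$ remains valid when $y_{n}=0$,
so Lemma~\ref{zero} gives
\[
dR=(b(U)-b(y^{n}))\,dt+dL .
\]
On an interval where $R>\varepsilon$ we have $U>y^{n}\geq0$, so $L$ is
constant and $R$ is nonincreasing. On an interval where $R<-\varepsilon$ we
have $U<y^{n}$, so $R$ is nondecreasing, since $dL\geq0$. As in
Lemma~\ref{step}, it follows that $|R|\leq\varepsilon$ on the whole step, and
then $|U-y^{n}|\leq\sigma r$ by (\ref{phi}). Finally, taking the positive part
in (\ref{trunc}) does not increase the distance to $U(t_{n+1})\geq0$. Hence
$|U(t_{n+1})-y_{n+1}|\leq\varepsilon$, which completes the induction.
\end{proof}

\end{document}
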